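# A Short Proof of Supracompetitive Pricing Under AI Monoculture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Hu (2026) show that two sellers who take their prices from one periodically retrained AI model can end up pricing above the competitive level. Their main theorem is a phase transition in the model's output fidelity, and they extend it to finite training batches. How much theory do these results need? We give a short, self-contained proof of all of them. The learning drift is an affine function of the gap between two Bayesian posteriors. This identity yields the critical fidelity and shows that retraining preserves order, after which one argument settles every large-batch regime. For finite batches, a one-line comparison gives both almost-sure convergence and lock-in, and a sign change in the noise rules out the unstable equilibrium. We use no differential equation and no theorem from stochastic approximation. The lock-in bound has explicit constants and holds for every initial propensity.

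## 1. Introduction

Competing sellers increasingly ask the same AI model what price to charge. Their prices are then correlated, and a provider that retrains on their profits may learn that high prices pay. Cao and Hu (2026) make this concern precise. In their duopoly, prices become competitive when the model's outputs are noisy enough. Past a critical level of fidelity, a second stable outcome with elevated prices appears.

The model has one state variable, yet the existing proof is long. It treats the fidelity regimes separately, relies on general convergence and nonconvergence theorems for stochastic approximation, and obtains lock-in through last-exit times. This leads to our question: can the results be derived directly from the recursion?

Two observations show that they can. The first is that *a recommendation is evidence about the rival*. It shifts the log-odds of the model's hidden mode by a fixed amount, so the drift can be written down from Bayes' rule. The second is that *order can replace tracking*. It is enough to know on which side of a level the process lies, and we never need to follow a limiting trajectory to find the long-run outcome.

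**Model.** We keep the setting of Cao and Hu. A shared model has propensity $\theta$ for high prices and output fidelity $\rho$. It updates the log-odds of $\theta$ after each batch of $b$ rounds.

**Results.** Propositions 1–4 below contain the propositions with the same numbers in Cao and Hu (2026). Proposition 2 is the main theorem, and Propositions 3 and 4 are its finite-batch counterparts. None of the lemmas of that paper is assumed. The table shows where the proof becomes simpler.

| Task | Cao and Hu (2026) | This paper |
|---|---|---|
| Critical fidelity | Solve a quadratic in $\rho$ | Evaluate (3) at $z=0$ |
| Updates preserve order | Differentiate and bound a rational function | Read off (3) |
| Large-batch limits | Four cases, with subcases and a crossing analysis | One argument |
| Finite-batch convergence | ODE method and cited limit theorems | Lemma 3 |
| Unstable equilibrium | Cited nonconvergence results | A sign change and a moment bound |
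| Lock-in and transition width | Last-exit times and a further case analysis | Lemma 3 again |

## 2. Literature Review

Three lines of research bear on this paper: shared-model pricing, assortative interaction, and one-dimensional stochastic approximation.

**Shared-model pricing.** Kleinberg and Raghavan (2021) study the costs of algorithmic monoculture. Calvano et al. (2020) and Fish et al. (2024) find supracompetitive prices among separate learning agents. The model and the results treated here are due to Cao and Hu (2026). We also keep several ideas from their appendix: the update maps are increasing, the accumulated noise obeys an exponential maximal inequality, and finite horizons are handled by Gronwall's inequality and the Borel–Cantelli lemma. We prove what we use. Han et al. (2026) add buyer agents to the model and analyze its mean-field dynamics. They write the payoffs in the additive form (1) and express the drift through the covariance of the two recommendations. Our posterior form of the drift has the advantage that it displays the Lipschitz constant as well as the threshold.

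**Assortative interaction.** In an additive prisoner's dilemma, cooperation is favored when its benefit times an index of assortativity exceeds its cost. This is the rule of Hamilton (1964) as formulated by Bergstrom (2003). Lemma 1 is an instance of that rule, with the index computed from the hidden mode.

**One-dimensional stochastic approximation.** Proving convergence by forbidding crossings against the drift is classical; see Hill et al. (1980), Pemantle (2007), and Renlund (2010). Lemma 3 is a version of that argument. It imitates pathwise comparison for differential equations with additive noise, and so needs no exit times. It also replaces the ODE method (Benaïm 1999, Borkar 2008) for our purposes.

Nonconvergence to a repelling point is known in much greater generality (Pemantle 1990, Tarrès 2000, Raimond and Tarrès 2023). The usual proof, presented in Renlund (2010), shows that the process leaves a shrinking neighborhood, shows that it may never return, and ends with Lévy's zero–one law. We keep the last step. We replace the first two by a discrete form of Tanaka's formula and the fourth moment method (Berger 1997). We claim no new general theorem, only a shorter route to the pricing results.

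## 3. Model

**The pricing game.** Fix $r\in(1,2)$. Seller $i\in\{1,2\}$ plays $S_i\in\{H,L\}$, a high or a low price. With rival $j$, the seller's profit is

$$\Pi_i=2+r\,\mathbf 1\{S_j=H\}-(2-r)\,\mathbf 1\{S_i=H\}.\tag{1}$$

Seller 1 thus earns $2r$, $r$, $2+r$, and $2$ at $(H,H)$, $(H,L)$, $(L,H)$, and $(L,L)$, respectively.

**Shared AI model.** In each round the model draws a hidden mode, which is $H$ with probability $\theta\in(0,1)$ and $L$ otherwise. Given the mode, each seller independently plays it with probability $\rho\in(1/2,1]$ and otherwise plays the opposite action. Put $\kappa=2\rho-1$. A seller plays $H$ with probability $p_H=1-\rho+\kappa\theta$ and $L$ with probability $p_L=1-p_H$.

**Preference update mechanism.** Each round produces the score

$$X=\frac12\sum_{i=1}^2\Pi_i\left(\frac{\mathbf 1\{S_i=H\}}{p_H}-\frac{\mathbf 1\{S_i=L\}}{p_L}\right).$$

By symmetry and the definition of conditional expectation, its mean is

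$$\Delta(\theta)=\mathbb E[\Pi_1\mid S_1=H]-\mathbb E[\Pi_1\mid S_1=L].$$

Let $\sigma(z)=1/(1+e^{-z})$, and recall that $0<\sigma'\le 1/4$. Starting from $\theta_0=\sigma(z_0)\in(0,1)$, retraining follows

$$z_{n+1}=z_n+\gamma_n\overline D_n,\qquad \theta_n=\sigma(z_n).\tag{2}$$

Here $\overline D_n$ is the average score of $b\ge1$ rounds which, given the past, are independent and played at propensity $\theta_n$. The step sizes are deterministic and satisfy

$$0<\gamma_n\le1,\qquad \sum_n\gamma_n=\infty,\qquad \sum_n\gamma_n^2<\infty.$$

This covers the steps $\gamma_n=\eta/(n+1)^\alpha$ of Cao and Hu for all $\eta\in(0,1]$ and $\alpha\in(1/2,1]$. We write

$$t_n=\sum_{k<n}\gamma_k,\qquad h(z)=\Delta(\sigma(z)),\qquad G_n(z)=z+\gamma_nh(z).$$

**Lemma 1 (Posterior Form of the Drift).** *If $\rho=1$, then $h\equiv 2r-2$. If $\rho<1$ and $\ell=\log\frac{\rho}{1-\rho}$, then*

$$h(z)=r\kappa\,\bigl[\sigma(z+\ell)-\sigma(z-\ell)\bigr]-(2-r),\tag{3}$$

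*so $h$ has the limits $h(\pm\infty)=r-2<0$. In both cases $h$ is $\tfrac12$-Lipschitz and every $G_n$ is strictly increasing.*

The bracket in (3) measures how much a seller's own recommendation reveals about the mode. High prices are reinforced when this information, weighted by $r\kappa$, exceeds the private cost $2-r$ of pricing high.

## 4. Analysis

Let $\mathcal F_n$ be generated by the batches used to compute $z_0,\dots,z_n$. Define the noise and its accumulated value by

$$M_{n+1}=\overline D_n-h(z_n),\qquad W_n=\sum_{k<n}\gamma_kM_{k+1},\qquad W^*=\sup_n|W_n|.$$

Then $(W_n)$ is a martingale, and (2) reads

$$z_{n+1}=G_n(z_n)+W_{n+1}-W_n.\tag{4}$$

For $\rho<1$, set $B=4/(1-\rho)$ and $V=B^2\sum_n\gamma_n^2$.

**Lemma 2 (Accumulated Noise).** *If $\rho<1$, then $W_n$ converges almost surely, and*

$$\mathbb P(W^*\ge u)\le 2e^{-bu^2/(2V)}\qquad\text{for all }u>0.$$

### 4.1. Large-Batch Regime

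Dropping the noise from (4) gives the limiting recursion

$$\hat z_{n+1}=G_n(\hat z_n),\qquad \hat z_0=z_0,\qquad \hat\theta_n=\sigma(\hat z_n).$$

Its behavior is described by the quantities

$$s=\frac{2(2-r)\rho(1-\rho)}{(r-1)\kappa^2},\qquad \rho_c=\frac{1+\sqrt{(2-r)/r}}{2},\qquad \theta_\pm=\frac{1\pm\sqrt{1-s}}{2},$$

the last being defined when $s\le1$.

**Proposition 1 (Sign of the Drift).** *On $(0,1)$, $\Delta(\theta)$ has the sign of $\theta(1-\theta)-s/4$. Moreover, $1-s$ has the sign of $\rho-\rho_c$. Hence, on $(0,1)$:*

1. *If $\rho<\rho_c$, that is, $s>1$, then $\Delta<0$.*
2. *If $\rho=\rho_c$, that is, $s=1$, then $\Delta(1/2)=0$ and $\Delta<0$ elsewhere.*
3. *If $\rho>\rho_c$, that is, $s<1$, then $\Delta$ has the sign of $(\theta-\theta_-)(\theta_+-\theta)$.*

**Proposition 2 (Phase Transition).** *For every $\theta_0\in(0,1)$, the limiting recursion behaves as follows.*

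1. *(Low fidelity) If $\rho<\rho_c$, then $\hat\theta_n\to0$.*
2. *(Critical fidelity) If $\rho=\rho_c$, then $\hat\theta_n\to0$ when $\theta_0<1/2$, and $\hat\theta_n\to1/2$ when $\theta_0\ge1/2$.*
3. *(High fidelity) If $\rho_c<\rho<1$, then $\hat\theta_n\to0$ when $\theta_0<\theta_-$, and $\hat\theta_n\to\theta_+\in(1/2,1)$ when $\theta_0>\theta_-$. The point $\theta_-$ is an unstable fixed point.*
4. *(Perfect fidelity) If $\rho=1$, then $\hat\theta_n\to1$.*

*Moreover, let $\rho<1$ and let $\theta_n^{(b)}$ follow (2) with batch size $b$. For every $N$, and under any coupling of these processes,*

$$\max_{n\le N}\bigl|\theta_n^{(b)}-\hat\theta_n\bigr|\to0\quad\text{almost surely as }b\to\infty.$$

The four regimes have one explanation. An increasing map cannot carry a point across one of its fixed points. The propensity therefore moves monotonically to the next zero of $\Delta$ in the direction of the drift, or to the boundary if there is none.

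**Example 1 (Reading the Equilibrium from Posteriors).** Take $r=1.5$ and $\rho=0.85$, so that $r\kappa=1.05$ and $2-r=0.5$. At $\theta=1/2$ the two posteriors in (3) are $0.85$ and $0.15$, which gives $\Delta=0.235$. The propensity rises, and the posterior gap narrows toward $0.5/1.05\approx0.476$. That gap is attained at $\theta_+\approx0.846$, where the posteriors are about $0.969$ and $0.493$.

### 4.2. Finite-Batch Regime

Throughout this subsection $\rho<1$. Noise can now move the process against the drift, but only by a limited distance.

**Lemma 3 (Barrier).** *Fix a sample path, an index $m$, and numbers $a$ and $w$ such that $|W_n-W_m|\le w$ for all $n\ge m$.*

1. *If $h\ge0$ on $[a-w,a+w]$ and $z_m\ge a$, then $z_n\ge a-w$ for all $n\ge m$.*
2. *If $h\le0$ on $[a-w,a+w]$ and $z_m\le a$, then $z_n\le a+w$ for all $n\ge m$.*

Applied at a late time $m$, the lemma prevents oscillation. Applied at $m=0$, it keeps the process in its initial basin. These two uses give the next two propositions.

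**Proposition 3 (Almost-Sure Limits).** *For every $b\ge1$ and $\theta_0\in(0,1)$, $\theta_n$ converges almost surely to a limit $\theta_\infty$. Almost surely:*

1. *If $\rho<\rho_c$, then $\theta_\infty=0$.*
2. *If $\rho=\rho_c$, then $\theta_\infty\in\{0,1/2\}$.*
3. *If $\rho_c<\rho<1$, then $\theta_\infty\in\{0,\theta_+\}$.*

To compare whole paths, interpolate $z_n$ and $\hat z_n$ linearly between the times $t_n$ and apply $\sigma$. Call the resulting functions $\bar\theta(t)$ and $\theta^{\det}(t)$.

**Proposition 4 (Batch Size and Selection).** *Let $\rho_c<\rho<1$. Put $p_+(b,\theta_0)=\mathbb P(\theta_\infty=\theta_+)$ and $c=2(1-s)/V$. The following hold for all $b\ge1$ and $\theta_0\in(0,1)$.*

1. *(Tracking) For all $T,\varepsilon>0$,*
$$\mathbb P\Bigl(\sup_{0\le t\le T}|\bar\theta(t)-\theta^{\det}(t)|>\varepsilon\Bigr)\le\frac{Ve^{T+1}}{4b\varepsilon^2}.$$
2. *(Lock-in)*
$$\bigl|p_+(b,\theta_0)-\mathbf 1\{\theta_0>\theta_-\}\bigr|\le2e^{-cb(\theta_0-\theta_-)^2}.$$
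3. *(Transition width) If $\varepsilon\in(0,1/2)$ and $p_+(b,\theta_0)\in(\varepsilon,1-\varepsilon)$, then*
$$|\theta_0-\theta_-|\le\sqrt{\frac{\log(2/\varepsilon)}{cb}}.$$

Part 2 bounds the probability of the wrong outcome by $2e^{-cb\delta^2}$ whenever $|\theta_0-\theta_-|\ge\delta$. In particular, $p_+(b,\theta_0)\to\mathbf 1\{\theta_0>\theta_-\}$ as $b\to\infty$ for every $\theta_0\ne\theta_-$. Cao and Hu state parts 2 and 3 on compact subintervals of $(0,1)$, with constants that may depend on the subinterval. Here one constant serves for all starting points.

## 5. Conclusion

The phase transition under AI monoculture follows from Bayes' rule and the fact that retraining preserves order. The same order argument, together with elementary martingale bounds, determines the finite-batch outcomes and the $O(1/\sqrt b)$ width of the transition region.

The method has limits. It needs a scalar state, so models with seller-specific propensities would call for other tools. Like the propositions of Cao and Hu, our finite-batch results exclude $\rho=1$, where the score is unbounded, and we do not study the clipped estimator mentioned in their remark on that case. We have also not determined the probability of the limit $1/2$ at critical fidelity.

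## Appendix: Proofs

Besides Hölder's inequality, Fatou's lemma, and the first Borel–Cantelli lemma, we use four textbook facts. The first is from Hoeffding (1963), and the others are in Durrett (2019, Chapter 4).

- *Hoeffding's lemma.* If $|Y|\le B$, then $\mathbb Ee^{\lambda(Y-\mathbb EY)}\le e^{\lambda^2B^2/2}$ for all real $\lambda$.
- *Doob's inequality.* A nonnegative submartingale satisfies $\mathbb P(\sup_nY_n\ge y)\le\sup_n\mathbb EY_n/y$ for $y>0$.
- *Martingale convergence.* An $L^2$-bounded martingale converges almost surely and in $L^2$.
- *Lévy's zero–one law.* If $A$ lies in the $\sigma$-field generated by $\bigcup_m\mathcal F_m$, then $\mathbb P(A\mid\mathcal F_m)\to\mathbf 1_A$ almost surely.

When $\rho_c<\rho<1$, we write $z_\pm=\sigma^{-1}(\theta_\pm)$.

**Proof of Lemma 1.** By (1),

$$\Delta=r\bigl[\mathbb P(S_2=H\mid S_1=H)-\mathbb P(S_2=H\mid S_1=L)\bigr]-(2-r).$$

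If $\rho=1$, the bracket equals $1$. Let $\rho<1$. By Bayes' rule, the mode is $H$ with probability $\sigma(z+\ell)$ given $S_1=H$, and with probability $\sigma(z-\ell)$ given $S_1=L$. The sellers are independent given the mode, so a posterior $\mu$ makes Seller 2 play $H$ with probability $1-\rho+\kappa\mu$. This proves (3).

Since $\sigma'$ takes values in $(0,1/4]$, (3) gives $|h'|\le r\kappa/4<1/2$. Hence $G_n'\ge1-\gamma_n/2>0$. ∎

**Proof of Lemma 2.** Profits lie in $(0,4)$ and $p_H,p_L\ge1-\rho$, so $|X|\le B$. Hoeffding's lemma, applied to the $b$ conditionally independent rounds, gives

$$\mathbb E\bigl[e^{\lambda M_{n+1}}\mid\mathcal F_n\bigr]\le e^{\lambda^2B^2/(2b)}\qquad(\lambda\in\mathbb R).\tag{A.1}$$

Therefore $\mathbb Ee^{\lambda W_n}\le e^{\lambda^2V/(2b)}$. Doob's inequality for the submartingales $e^{\pm\lambda W_n}$, with $\lambda=bu/V$, yields the tail bound. Finally, $\mathbb EW_n^2\le V/b$, so $W_n$ converges almost surely. ∎

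**Proof of Proposition 1.** If $\rho=1$, then $s=0$ and $\Delta>0$, so the claims hold. Let $\rho<1$. The bracket in (3) equals

$$\frac{\rho\theta}{p_H}-\frac{(1-\rho)\theta}{p_L}=\frac{\kappa\theta(1-\theta)}{p_Hp_L},\qquad\text{where }p_Hp_L=\rho(1-\rho)+\kappa^2\theta(1-\theta).$$

Hence

$$p_Hp_L\,\Delta(\theta)=2(r-1)\kappa^2\bigl[\theta(1-\theta)-s/4\bigr].$$

In particular, $\Delta(1/2)$ has the sign of $1-s$. By (3), $\Delta(1/2)=r\kappa^2-(2-r)$, which has the sign of $\rho-\rho_c$. The three cases follow. ∎

**Proof of Proposition 2.**

*Step 1: Long-run limits.* If $h(z_0)=0$, the orbit is constant. Otherwise, let $I$ be the maximal open interval containing $z_0$ on which $h\ne0$. Each $G_n$ is strictly increasing and fixes the finite endpoints of $I$, so the orbit stays in $I$. Since $h$ has one sign on $I$, the orbit is monotone. It cannot converge to a point $x\in I$, because its increments would then be asymptotic to $\gamma_nh(x)$, and $\sum_n\gamma_n=\infty$.

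The orbit therefore tends to the right end of $I$ if $h>0$ on $I$, and to the left end if $h<0$. Reading the intervals and signs from Proposition 1 gives parts 1–4.

*Step 2: The limit $b\to\infty$.* Put $g_n=|z_n-W_n-\hat z_n|+W^*$. Then $g_0=W^*$ and $|z_n-\hat z_n|\le g_n$. By (4) and Lemma 1,

$$g_{n+1}\le g_n+\gamma_n|h(z_n)-h(\hat z_n)|\le(1+\gamma_n/2)\,g_n.$$

Thus

$$|z_n-\hat z_n|\le e^{t_n/2}\,W^*.\tag{A.2}$$

For each $u>0$, the bound in Lemma 2 is summable over $b$. By the Borel–Cantelli lemma, $W^*\to0$ almost surely as $b\to\infty$, whatever the coupling. Now apply (A.2) and the Lipschitz continuity of $\sigma$. ∎

**Proof of Lemma 3.** Let the level move with the noise: put $a_n=a+W_n-W_m$, which lies in $[a-w,a+w]$ for $n\ge m$. In part 1 we have $z_m\ge a_m$. If $z_n\ge a_n$, then (4), the monotonicity of $G_n$, and $h(a_n)\ge0$ give

$$z_{n+1}\ge G_n(a_n)+W_{n+1}-W_n\ge a_{n+1}.$$

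By induction, $z_n\ge a_n\ge a-w$. For part 2, reverse the inequalities to get $z_n\le a_n\le a+w$. ∎

**Proof of Proposition 3.**

*Step 1: The limit exists.* Fix a path on which $W_n$ converges, and suppose $\liminf z_n<\limsup z_n$. Since $h$ has at most two zeros, it has constant sign on some interval $[a-w,a+w]$, with $w>0$, lying strictly between these two values. The hypothesis of Lemma 3 on $W$ holds for all large $m$, and each of $z_m\ge a$ and $z_m\le a$ occurs infinitely often. The lemma then gives $\liminf z_n\ge a-w$ or $\limsup z_n\le a+w$, a contradiction. So $z_n\to z_\infty\in[-\infty,\infty]$.

If $h(z_\infty)\ne0$, then

$$z_n=z_0+\sum_{k<n}\gamma_kh(z_k)+W_n$$

tends to infinity with the sign of $h(z_\infty)$. As $h(\pm\infty)<0$, this forces $z_\infty=-\infty$. Hence $\theta_\infty$ is either $0$ or a zero of $\Delta$ in $(0,1)$. This proves parts 1 and 2. For part 3, it remains to exclude $z_\infty=z_-$.

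*Step 2: Convergence to $z_-$ forces one-sided tails.* Put $x_n=z_n-z_-$. Let $\xi_n=1$ if $x_n\ge0$ and $\xi_n=-1$ otherwise. Since $\xi_n$ is $\mathcal F_n$-measurable, the martingale series

$$R_m=\sum_{n\ge m}\gamma_n\xi_nM_{n+1}$$

converges almost surely and in $L^2$. Whenever $z_n\le z_+$, Proposition 1 gives $\xi_nh(z_n)\ge0$, and therefore

$$|x_{n+1}|\ge\xi_nx_{n+1}\ge|x_n|+\gamma_n\xi_nM_{n+1}.$$

On the event $\{z_n\to z_-\}$ this holds for all large $n$. Summing over $n\ge m$ shows that $R_m\le-|x_m|\le0$ for all large $m$.

*Step 3: One-sided tails have probability zero.* Write $\mathbb E_m$ and $\mathbb P_m$ for conditioning on $\mathcal F_m$, and put $v_m=(B^2/b)\sum_{n\ge m}\gamma_n^2$.

The score is at least $2$ at $(H,H)$ and at most $-2$ at $(L,L)$. Each of these profiles has probability at least $(1-\rho)^2$, and at one of them the score is at distance at least $2$ from its mean. So $\operatorname{Var}X\ge4(1-\rho)^2$ for every $\theta$. By orthogonality of martingale increments,

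$$\mathbb E_mR_m^2\ge c_0v_m,\qquad c_0=4(1-\rho)^2/B^2.$$

Next, (A.1) and Fatou's lemma give $\mathbb E_m\cosh(R_m/\sqrt{v_m})\le e^{1/2}$. Since $y^4\le24\cosh y$, we obtain

$$\mathbb E_mR_m^4\le40\,v_m^2.$$

Because $\mathbb E_mR_m=0$, we have $\mathbb E_m|R_m|=2\,\mathbb E_mR_m^+$. The Hölder and Cauchy–Schwarz inequalities now give

$$(\mathbb E_mR_m^2)^3\le(\mathbb E_m|R_m|)^2\,\mathbb E_mR_m^4\le4\,\mathbb P_m(R_m>0)\,\mathbb E_mR_m^2\,\mathbb E_mR_m^4.$$

Hence $\mathbb P_m(R_m>0)\ge c_0^2/160$ for every $m$.

Let $A_k=\{R_m\le0\text{ for all }m\ge k\}$. Then $\mathbb P_m(A_k)\le1-c_0^2/160$ for all $m\ge k$, so Lévy's law gives $\mathbb P(A_k)=0$. By Step 2, the event $\{z_n\to z_-\}$ lies in $\bigcup_kA_k$ up to a null set. It therefore has probability zero. ∎

**Proof of Proposition 4.**

*Part 1.* Interpolation on $[0,T]$ uses only nodes with $t_n\le T+1$. By (A.2) and $\sigma'\le1/4$, the supremum is at most $\frac14e^{(T+1)/2}W^*$. Lemma 2 bounds the probability by $2\exp(-8b\varepsilon^2e^{-T-1}/V)$. The inequality $e^{-y}\le1/y$ for $y>0$ gives the stated form.

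*Part 2.* The claim is trivial if $\theta_0=\theta_-$. Otherwise, let $J$ be the open interval between $z_-$ and $\min(z_0,z_+)$, with midpoint $a$ and length $d$. On the event $\{W^*<d/2\}$ we have $[a-W^*,a+W^*]\subset J$. Apply Lemma 3 with $m=0$ and $w=W^*$, and then Step 1 of the preceding proof.

- If $z_0>z_-$, then $h>0$ on $J$ and $z_0\ge a$. So $\inf_nz_n>z_-$, and $\theta_\infty=\theta_+$.
- If $z_0<z_-$, then $h<0$ on $J$ and $z_0\le a$. So $\sup_nz_n<z_-$, and $\theta_\infty=0$.

The left side of part 2 is therefore at most $\mathbb P(W^*\ge d/2)\le2e^{-bd^2/(8V)}$. Since $\sigma'\le1/4$ and $\theta_+-\theta_-=\sqrt{1-s}\le1$,

$$d\ge4\min\bigl\{|\theta_0-\theta_-|,\sqrt{1-s}\bigr\}\ge4\sqrt{1-s}\,|\theta_0-\theta_-|.$$

Substituting this bound proves the claim.

*Part 3.* If $p_+(b,\theta_0)\in(\varepsilon,1-\varepsilon)$, the left side of part 2 exceeds $\varepsilon$. Take logarithms and solve for $|\theta_0-\theta_-|$. ∎
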